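\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\D{\mathcal D}

\begin{document}
\title{A second-moment bound for random greedy triangle packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delete from $K_n$ the edges of a uniformly random triangle, and repeat until
no triangle is left. Bohman, Frieze and Lubetzky proved that with high
probability $O(n^{7/4}\log^{5/4}n)$ edges remain. We give a short,
self-contained proof that the expected number of remaining edges is
$O(n^{5/3})$, which implies their bound. The proof follows just two
expectations through time and needs no martingale concentration.
\end{abstract}

\section{Introduction}

Let $G(0)=K_n$, where $n\ge3$. As long as $G(i)$ contains a triangle, pick one
uniformly at random and delete its three edges to obtain $G(i+1)$. Write $M$
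for the number of steps taken and $E(M)$ for the edge set of the last graph.
We are concerned with upper bounds on $|E(M)|$.

The deleted triangles form a partial Steiner triple system, and $E(M)$ is the
set of pairs it fails to cover. The process is thus the most basic randomized
approach to the packing problem of Erd\H{o}s and Hanani~\cite{EH}, which
R\"odl~\cite{Rodl} solved by his nibble method. Spencer~\cite{Spencer} and
R\"odl and Thoma~\cite{RT} proved that $|E(M)|=o(n^2)$ with high probability
(w.h.p.), that is, with probability tending to $1$ as $n\to\infty$.
Grable~\cite{Grable} obtained $n^{11/6+o(1)}$ and outlined an improvement to
$n^{7/4+o(1)}$. Bohman, Frieze and Lubetzky~\cite{BFLnote} then proved the
bound $O(n^{7/4}\log^{5/4}n)$ by the differential-equation method. They
control the triangle count and every co-degree, using martingales confined to
critical intervals. Bennett and Bohman~\cite{BB} extended this argument to
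matchings in regular hypergraphs.

The true order of $|E(M)|$ is now known. The exponent $3/2$ was established
in~\cite{BFL} by tracking a large family of subgraph counts. Recently
OpenAI~\cite{OpenAI} and Keevash~\cite{Keevash} showed that
$|E(M)|/n^{3/2}\to1/(2\sqrt2)$ in $L^2$. Keevash's proof, which he describes
as essentially the same as OpenAI's in the case of triangles, takes trajectory
estimates for almost the entire process as its starting point.

Our purpose is to obtain the bound of~\cite{BFLnote}, with room to spare, from
one second-moment calculation.

\begin{theorem}\label{thm:main}
The random greedy triangle-packing process satisfies $\E|E(M)|=O(n^{5/3})$.
Consequently $\P\big(|E(M)|>n^{7/4}\big)=O(n^{-1/12})$, and in particular
$|E(M)|=O(n^{7/4}\log^{5/4}n)$ w.h.p.
\end{theorem}

\noindent
The argument of~\cite{BFLnote} passes through estimates for every individual
co-degree. We neither use nor recover those estimates. Instead we add up the
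squared errors of the co-degrees, and bound the drift of this sum by an
inequality that holds in \emph{every} graph. There are then no atypical graphs
to exclude, so stopping times, large deviation inequalities and union bounds
are not needed.

Several ingredients are borrowed. The use of continuous time goes back to
Spencer~\cite{Spencer}. The co-degree variables, and the idea of exploiting
their self-correcting drift, come from~\cite{BFLnote}. Controlling most degrees
through a variance, rather than all of them, is familiar from the nibble
arguments of Frankl and R\"odl~\cite{FR} and Pippenger
(see~\cite[Section~4.7]{AS}). The linear operator behind the drift, and its
unstable directions, are discussed in~\cite[Section~2.3]{Keevash}. What we add
is the unconditional drift bound~\eqref{eq:w} and the elementary inequality on
which it rests, Lemma~\ref{lem:three}.

\section{Evolution of the process in continuous time}

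We regard a triangle as a set of three edges. Put
\[ N=\binom n2\,,\qquad t_0=\frac1{2(n-2)}\,. \]
Let $(G_t)_{t\ge t_0}$ be the Markov chain that starts from $K_n$ at time $t_0$
and in which each triangle currently present has its edges deleted at rate~$1$.
At each jump the deleted triangle is uniform among those present, so the
successive states of the chain are $G(0),\dots,G(M)$. Writing $E_t$ for the
edge set of $G_t$, we therefore have
\begin{equation}\label{eq:mono}
|E(M)|\le|E_t|\qquad\text{for all }t\ge t_0\,.
\end{equation}

For $e\in E_t$ let $Y_e$ be the number of triangles of $G_t$ containing $e$,
which is the co-degree of its endpoints. If all the $Y_e$ were close to a
common value $y$, then each edge would disappear at rate about $y$, and each
triangle through a surviving edge at rate about $2y$. This suggests
$y'=-2y^2$, so we define
\[ y=y(t)=\frac1{2t}\,,\qquad X_e=Y_e-y\,,\qquad W=\sum_{e\in E_t}X_e^2\,. \]
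The two quantities we follow are
\[ m(t)=\E|E_t|\qquad\text{and}\qquad w(t)=\E W\,. \]
Clearly $m(t_0)=N$, and $w(t_0)=0$ because $y(t_0)=n-2$. The same heuristic
gives $m'\approx-ym$, that is, $m(t)\approx N\sqrt{t_0/t}$. The next theorem
confirms the upper half of this prediction up to a factor of $2$.

\begin{theorem}\label{thm:evolution}
There are absolute constants $c,C>0$ such that, for $t_0\le t\le c\,t_0^{1/3}$,
\[ m(t)\le2N\sqrt{t_0/t}\qquad\text{and}\qquad w(t)\le CN/t\,. \]
\end{theorem}

For large $n$ we may take $t=c\,t_0^{1/3}$, and then~\eqref{eq:mono} gives
$\E|E(M)|=O(Nt_0^{1/3})=O(n^{5/3})$. Theorem~\ref{thm:main} follows by Markov's
inequality.

\section{Proof of Theorem~\ref{thm:evolution}}

We derive one differential inequality for $m$ and one for $w$, and then
integrate them. If $F(G,t)$ is continuously differentiable in $t$, then the
forward equation for a finite Markov chain gives
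$\frac{d}{dt}\E F(G_t,t)=\E\,\D F(G_t,t)$, where
\[ \D F(G,t)=\partial_tF(G,t)+\sum_T\big(F(G-T,t)-F(G,t)\big)\,. \]
Here and below, sums over $T$ range over the triangles of the current graph,
and sums over $e$ or $f$ range over its edges.

The inequality for $m$ is immediate. Every deletion removes three edges, so
$\D|E_t|=-\sum_eY_e=-y|E_t|-\sum_eX_e$. By Cauchy--Schwarz,
$-\E\sum_eX_e\le\E\sqrt{|E_t|\,W}\le\sqrt{mw}$. Hence
\begin{equation}\label{eq:m}
m'\le-\frac m{2t}+\sqrt{mw}\,.
\end{equation}

Next consider $W$. Write $f\sim e$ if $e$ and $f$ are distinct edges of a
common triangle. Two edges lie in at most one triangle, so each $e$ has exactly
$2Y_e$ such neighbors $f$. For $T\not\ni e$, let $k_{e,T}\le3$ be the number of
edges $f\in T$ with $f\sim e$. Distinct triangles share at most one edge, so
deleting $T$ lowers $Y_e$ by exactly $k_{e,T}$. Each $f\sim e$ lies in $Y_f-1$
triangles that avoid $e$, and therefore
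\begin{equation}\label{eq:K}
K_e:=\sum_{T\not\ni e}k_{e,T}=\sum_{f\sim e}(Y_f-1)
=\sum_{f\sim e}X_f+2Y_e(y-1)\,.
\end{equation}
The term $X_e^2$ of $W$ changes in three ways. It vanishes when one of the
$Y_e$ triangles through $e$ is deleted, it becomes $(X_e-k_{e,T})^2$ when a
triangle $T\not\ni e$ is deleted, and between jumps it has derivative
$4y^2X_e$. As $k_{e,T}^2\le3k_{e,T}$, this gives
\[ \D W\le\sum_e\big(-Y_eX_e^2-2X_eK_e+3K_e+4y^2X_e\big)\,. \]
By~\eqref{eq:K} and $Y_e-y=X_e$,
\[ -2X_eK_e+4y^2X_e=-2\sum_{f\sim e}X_eX_f-4yX_e^2+4X_eY_e\,. \]
Moreover $X_eY_e\le Y_e^2$ and
$\sum_eK_e=\sum_f2Y_f(Y_f-1)\le2\sum_fY_f^2$. Thus
\[ \D W\le-\sum_eY_eX_e^2-2\sum_e\sum_{f\sim e}X_eX_f-4yW+10\sum_eY_e^2\,. \]
We regroup the first two sums by triangles. With $S_T=\sum_{e\in T}X_e$ we have
\[ \sum_eY_eX_e^2=\sum_T\sum_{e\in T}X_e^2\,,\qquad
\sum_e\sum_{f\sim e}X_eX_f=\sum_T\Big(S_T^2-\sum_{e\in T}X_e^2\Big)\,, \]
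and so
\begin{equation}\label{eq:DW}
\D W\le\sum_T\Big(\sum_{e\in T}X_e^2-2S_T^2\Big)-4yW+10\sum_eY_e^2\,.
\end{equation}

If we knew that every $Y_e\le2y$, we could discard the squares $S_T^2$ and
bound the sum over $T$ by $2yW$. The following lemma shows that, if the squares
are kept, the same bound holds with no assumption on the co-degrees.

\begin{lemma}\label{lem:three}
For all $a_1,a_2,a_3>0$,
\[ \sum_{i=1}^3(a_i-1)^2\Big(1-\frac2{a_i}\Big)\le2(a_1+a_2+a_3-3)^2\,. \]
\end{lemma}

\begin{proof}
Let $s=\sum_ia_i$, $q=\sum_{i<j}a_ia_j$, $h=\sum_i1/a_i$ and $r=\sqrt{s/3}$.
Applying $(u+v+z)^2\ge3(uv+vz+zu)$ to the three terms of $q$ gives
$q^2\ge3a_1a_2a_3s$. Since $h=q/(a_1a_2a_3)$, this says that $qh\ge9r^2$, whence
$q+h\ge6r$. The left side of the claimed inequality is
\[ \sum_i\Big(a_i^2-4a_i+5-\frac2{a_i}\Big)=s^2-4s+15-2(q+h)
\le s^2-4s+15-12r\,. \]
Subtracting the last expression from $2(s-3)^2$ leaves
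\[ 9r^4-24r^2+12r+3=3(r-1)^2(3r^2+6r+1)\ge0\,.\qedhere \]
\end{proof}

For a triangle $T$, apply the lemma to the three positive numbers $Y_e/y$,
$e\in T$, and multiply by $y^2$. The result is
\[ \sum_{e\in T}X_e^2-2S_T^2\le2y\sum_{e\in T}\frac{X_e^2}{Y_e}\,. \]
Each edge $e$ lies in $Y_e$ triangles, so the right sides sum over $T$ to at
most $2yW$. Since also $Y_e^2\le2X_e^2+2y^2$, inequality~\eqref{eq:DW} becomes
$\D W\le(20-2y)W+20y^2|E_t|$. Taking expectations,
\begin{equation}\label{eq:w}
w'\le\Big(20-\frac1t\Big)w+\frac{5m}{t^2}\,.
\end{equation}

It remains to integrate~\eqref{eq:m} and~\eqref{eq:w}. Put $B=N\sqrt{t_0}$, the
initial value of $\sqrt t\,m(t)$. Let $t_1$ be the largest number in $[t_0,1]$
such that $\sqrt t\,m(t)\le2B$ throughout $[t_0,t_1]$. On this
interval~\eqref{eq:w} gives
\[ \big(e^{-20t}\,tw\big)'\le\frac{5m}t\le10B\,t^{-3/2}\,. \]
Since $w(t_0)=0$ and $t\le1$, it follows that
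$tw\le20e^{20}B/\sqrt{t_0}=CN$, where $C=20e^{20}$. So both bounds of the
theorem hold on $[t_0,t_1]$, and we need only show that
$t_1\ge c\,t_0^{1/3}$. Take $c=(9/(32C))^{2/3}<1$. There is nothing to prove if
$t_1=1$. Otherwise $\sqrt{t_1}\,m(t_1)=2B$ by continuity, while~\eqref{eq:m}
gives
\[ \big(\sqrt t\,m\big)'\le\sqrt{m\cdot tw}\le\sqrt{2BCN}\;t^{-1/4}
\qquad(t_0\le t\le t_1)\,. \]
Integrating, we get $B\le\frac43\sqrt{2BCN}\,t_1^{3/4}$. That is,
$t_1^{3/2}\ge9\sqrt{t_0}/(32C)$, which is the required bound. \qed

\medskip
We close by noting how little was used about $K_n$: all its edges lie in the
same number of triangles, and two edges lie in at most one. With $t_0=1/(2D)$,
the same proof therefore applies to any $D$-regular $3$-uniform hypergraph on
$N$ vertices in which two vertices lie in at most one hyperedge. It shows that
random greedy matching leaves $O(ND^{-1/3})$ vertices uncovered in expectation.
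For such hypergraphs, with $D$ growing faster than every power of $\log N$, the
high-probability bound of~\cite{BB} is $ND^{-1/4+o(1)}$.

\end{document}
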